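# The Eves of Λ-Fleming–Viot processes: Labbé's conjectures, and when the flow determines the lookdown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labbé identified stochastic flows with the lookdown construction, provided that the ancestors of the population can be ranked by the fate of their progeny. He made three conjectures on the existence of these ranked ancestors, the Eves, in Λ-Fleming–Viot processes. We give a necessary and sufficient condition valid for every Λ: the Eves exist if and only if the harmonic series diverges along the range of the fixation line. This settles the three conjectures. If the coalescent comes down from infinity, no two families die out simultaneously. The other two conjectures hold under a logarithmic moment condition at 1, and both are false in general. We also show that every Λ-flow of bridges carries a lookdown labelling, unique in law, and we determine when it is a function of the flow.

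## 1. Introduction

### 1.1 The problem and previous results

An infinite neutral population can be built from a stochastic flow (Bertoin–Le Gall [BL]) or from the lookdown particle system (Donnelly–Kurtz [DK]). Labbé [L1, L2] identified the two constructions pathwise when the population has an infinite sequence of Eves. For continuous-state branching processes, the setting of [L1], different families are independent, and Duquesne and Labbé [DL] obtained a complete classification. For Λ-Fleming–Viot processes this independence is lost, and the problem was left open in [L1, §4.2] and [L2].

Let Λ be a nonzero finite measure on $[0,1)$. Put $a=\Lambda(\{0\})$ and $\nu(dr)=r^{-2}\Lambda(dr)$ on $(0,1)$, and define
$$\lambda_n=a\tbinom n2+\int \mathbb P(\mathrm{Bin}(n,r)\ge2)\,\nu(dr),\qquad \gamma_n=a\tbinom n2+\int\big(nr-1+(1-r)^n\big)\,\nu(dr).$$
The Λ-coalescent *comes down from infinity* (CDI) if $\sum_{n\ge2}1/\gamma_n<\infty$, and stays infinite otherwise [S]. It has *dust* if $a=0$ and $\int r\,\nu(dr)<\infty$ [P], that is, if $\gamma_n/n$ is bounded.

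Let $(\rho_t)$ be the Λ-Fleming–Viot process started from Lebesgue measure on $[0,1]$. An *ancestor* is a point that is an atom of some $\rho_t$. Following [L2], ρ has an *infinite sequence of Eves* $e^1,e^2,\dots$ if:

* in the CDI case, the ancestors can be listed by strictly decreasing extinction times;
* otherwise, $\rho_t(\{e^i\})/\rho_t([0,1]\setminus\{e^1,\dots,e^{i-1}\})\to1$ as $t\to\infty$, for every $i$.

The first Eve always exists [BL]. Labbé [L2] proved that all the Eves exist when $\Lambda(dr)=dr$, and when $\Psi(u)=au^2+\int(e^{-ur}-1+ur)\nu(dr)$ is regularly varying with index in $(1,2]$. He proved that the infinite sequence does not exist when there is dust and $\int r\log(1/r)\,\nu(dr)<\infty$. For the remaining cases he made three conjectures [L2, Conjectures 1.8, 1.10 and 1.12].

**I.** In the CDI case, no two ancestors become extinct simultaneously.

**II.** With neither dust nor CDI, an infinite sequence of Eves always exists.

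**III.** With dust and $\int r\log(1/r)\,\nu(dr)=\infty$, every initial type of the lookdown becomes an ancestor, but there is no infinite sequence of Eves.

Achaz, Lambert and Schertzer [ALS] restate Conjecture I, and their description of allele frequencies at extinction times is conditional on it. Blancas, González Casanova, Hummel and Palau [BGHP, Proposition 1] give the law of the order in which finitely many alleles are lost. Their formula is stated with strict inequalities, and in that form it includes the absence of ties. The lookdown ordering alone gives only weak inequalities, and we know of no earlier argument that excludes ties for general Λ. Foxall and Labossiere [FL] study whether lookdown ranks can be recovered in finite populations.

### 1.2 Results

Let $U_1,U_2,\dots$ be the initial types in the lookdown construction of ρ, which is recalled in Section 2.

**Theorem 1.** *In the CDI case, almost surely no two ancestors become extinct at the same time. Thus Conjecture I is true.*

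Hénard's *fixation line* [H] is the Markov chain on $\{1,2,\dots\}$ that jumps from $n$ to $n+k$, $k\ge1$, at rate
$$a\tbinom{n+1}2\mathbf 1_{k=1}+\tbinom{n+k}{k+1}\int r^{k+1}(1-r)^n\,\nu(dr).$$
Start it from 1 and put
$$H=\sum_{n\text{ visited by the fixation line}}\frac1n .$$
A *successive sample* from a probability measure μ is the list of distinct values of an i.i.d. μ-sequence, in order of first appearance. Equivalently, each term is drawn from μ conditioned to avoid the earlier terms.

**Theorem 2 (dichotomy).** *For every Λ, exactly one of the following holds.*

1. *$H=\infty$ a.s. Then ρ a.s. has an infinite sequence of Eves, and $e^i=U_i$ for all $i$.*
2. *$H<\infty$ a.s. Then Λ is not CDI, and a.s. there is no second Eve. As $t\to\infty$, the measure $\rho_t$ conditioned on $[0,1]\setminus\{e^1\}$ converges weakly a.s. to a probability measure μ that charges every ancestor other than $e^1$. Given ρ, the sequence $(U_2,U_3,\dots)$ is a successive sample from μ.*

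The alternative depends on Λ near 1 as well as near 0. Consider the logarithmic moment condition
$$\int|\log(1-r)|\,\Lambda(dr)<\infty,\tag{LM}$$
and set
$$g(x)=1+\int\min\big(x,|\log(1-r)|\big)\,\Lambda(dr),\qquad v_n=\frac{\log n}{g(\log n)} .$$
The function $g$ is concave and $g(x)=o(x)$, so $v_n$ increases to infinity.

**Theorem 3 (explicit criteria).**

(a) *If there is dust, then $H<\infty$.*

(b) *If Λ is CDI, or if there is no dust and (LM) holds, then $H=\infty$.*

(c) *Suppose that $\lambda_{n+1}/n$ is within constant factors of a monotone sequence. Then $H=\infty$ if and only if*
$$\sum_n\frac{\lambda_{n+1}}n\,(v_{n+1}-v_n)=\infty .$$

(d) *Let $\Lambda_1$ be any finite measure on $(1/2,1)$ that violates (LM). There is a measure $\Lambda_0$ on $(0,1/2]$ such that $\Lambda_0+\Lambda_1$ has no dust, is not CDI, and has $H<\infty$.*

So under (LM), **the Eves exist if and only if there is no dust**. Conjecture II is false in general, and (LM) is the weakest condition near 1 that repairs it.

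**Theorem 4 (dust).** *Suppose there is dust, and put $\pi_n=\int r(1-r)^n\nu(dr)$. If $\sum_n\pi_n(v_{n+1}-v_n)=\infty$, then a.s. every $U_i$ is an ancestor. Otherwise a.s. infinitely many $U_i$ are not ancestors. Under (LM), the series diverges if and only if $\int r\log(1/r)\,\nu(dr)=\infty$.*

Thus the second half of Conjecture III always holds, and the first half holds under (LM).

**Example.** For $\alpha,\delta>0$, let
$$\Lambda(dr)=\frac{dr}{\log^{\alpha}(e/r)\;(1-r)\log^{1+\delta}(e/(1-r))}.$$
Then $\lambda_n/n\asymp(\log n)^{-\alpha}$, so Λ is not CDI. There is dust exactly when $\alpha>1$, and then $\pi_n\asymp(\log n)^{1-\alpha}$. Also $g(x)\asymp x^{1-\delta}$, $\log x$ or $1$ according as $\delta<1$, $\delta=1$ or $\delta>1$. Summation by parts gives two phase transitions.

* The Eves exist if and only if $\alpha\le\min(1,\delta)$. Conjecture II fails for $\delta<\alpha\le1$.
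* For $\alpha>1$, every $U_i$ is an ancestor if and only if $\alpha-1\le\min(1,\delta)$. Conjecture III fails for $1+\delta<\alpha\le2$.

Finally, let $F=(F_{s,t})_{s\le t}$ be a Λ-flow of bridges [BL] and let $\rho_{s,t}=dF_{s,t}$. Each $(\rho_{s,s+t})_{t\ge0}$ is a Λ-Fleming–Viot process. A *lookdown labelling* of $F$ is a family of sequences $V_t\in[0,1]^{\mathbb N}$, $t\in\mathbb R$, coupled with $F$ so that:

(i) $V_t$ is i.i.d. uniform and independent of the flow up to time $t$;

(ii) for $s<t$, a.s. the distinct values of $(F_{s,t}^{-1}(V_t(i)))_{i\ge1}$, in order of first appearance, are $V_s(1),V_s(2),\dots$ (an initial segment of this sequence if there are finitely many).

Let $\Pi_{s,t}$ be the partition of $\mathbb N$ according to the value of $F_{s,t}^{-1}(V_t(i))$. Write $|\Pi_{s,t}(i)|$ for the frequency of its $i$-th block.

**Theorem 5 (flows and lookdown).** *For every Λ a lookdown labelling exists, and the law of $(F,V)$ is unique. The $\Pi_{s,t}$ form a Λ-flow of partitions in the sense of [L2], and for $s<t$, a.s.*
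$$\rho_{s,t}=\sum_i|\Pi_{s,t}(i)|\,\delta_{V_s(i)}+\Big(1-\sum_i|\Pi_{s,t}(i)|\Big)\mathrm{Leb}.$$
*The labelling is a function of $F$ if and only if $H=\infty$. In that case $V_s$ is the sequence of Eves of $\rho_{s,\cdot}$. Otherwise, given $F$, $V_s(1)$ is the first Eve and $(V_s(i))_{i\ge2}$ is a successive sample from the measure μ attached to $\rho_{s,\cdot}$.*

Our main tool is Proposition 8. On a logarithmic scale, all fixation lines solve one equation driven by one Lévy process, up to convergent martingales. A related approximation of a single block-counting process, in the dust case, is due to Kersting, Schweinsberg and Wakolbinger [KSW].

Throughout, $c$ and $C$ denote positive constants that may depend on Λ.

## 2. The lookdown and its fixation lines

At time 0, level $i\in\mathbb N$ carries an individual of type $U_i$, where the $U_i$ are i.i.d. uniform. Events $(t,I)$, with $I\subset\mathbb N$, form an independent Poisson process with filtration $(\mathcal F_t)$. There are two kinds.

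* Each *pair event* $I=\{i,i'\}$ occurs at rate $a$.
* *$r$-events* occur at rate $\nu(dr)$, and $I$ contains each level independently with probability $r$. We call them *small* if $r\le1/2$ and *large* otherwise. We write $q=1-r$ and $z=-\log q$.

At an event, the *parent* at level $\min I$ stays in place and puts children of its own type on the other levels of $I$. All other individuals keep their order and occupy $\mathbb N\setminus I$.

We use two standard facts [DK, BBMST, L2].

**(F1)** Let $P_i(t)$ be the frequency of type $U_i$ at time $t$. The empirical measures of the types form a càdlàg Λ-Fleming–Viot process
$$\rho_t=\sum_iP_i(t)\delta_{U_i}+\Big(1-\sum_iP_i(t)\Big)\mathrm{Leb}.$$
Given $\mathcal G_t=\sigma(\rho_u,u\le t)$, the types on the levels at time $t$ are i.i.d. with law $\rho_t$.

**(F2)** The number of types on the first $n$ levels at time $t$ is distributed as the number of blocks at time $t$ of the Λ-coalescent started from $n$ blocks.

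Each $P_i$ is càdlàg, since replacing $U_i$ by an independent copy $U_i'$ changes $\int x\,\rho_t(dx)$ by $(U_i'-U_i)P_i(t)$.

For $j\ge1$, let $L_j(t)+1$ be the level of the individual that started at level $j+1$. This is the lowest level of type $U_{j+1}$. The type disappears at the explosion time $\zeta_j$ of $L_j$, after which we put $L_j=\infty$. Clearly $\zeta_1\ge\zeta_2\ge\cdots$. By (F2), the $\zeta_j$ are a.s. finite in the CDI case and a.s. infinite otherwise.

For an event $I$, let $K_n$ be the number of elements of $I$ below the $n$-th element of $\mathbb N\setminus I$. The event moves a line from $n$ to
$$n'=n+(K_n-1)^+ .$$
For an $r$-event, the increments $G_i=K_i-K_{i-1}$ are i.i.d. with $\mathbb P(G_i=k)=qr^k$. Hence $L_j$ is the fixation line started from $j$, and its total jump rate at $n$ is $\lambda_{n+1}$.

Put $\sigma_n=\lambda_{n+1}/n$ and
$$H_j=\sum_{n\text{ visited by }L_j}\frac1n,\qquad J_j=\int_0^{\zeta_j}\sigma_{L_j(t)}\,dt .$$
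Given the visited states, $J_j$ is a sum of independent exponential variables with means $1/n$. Therefore
$$\{H_j<\infty\}=\{J_j<\infty\}\quad\text{a.s.}\tag{1}$$

The event $L_j(t)\le n<L_{j+1}(t)$ says that the first $n+1$ levels carry exactly $j+1$ types. By (F2), its expected duration is at most $1/\lambda_{j+1}$. So in the non-CDI case, for every bounded nondecreasing $f$,
$$\mathbb E\int_0^\infty\big(f(L_{j+1})-f(L_j)\big)\,dt\le\frac{f(\infty)-f(1)}{\lambda_{j+1}}<\infty .\tag{2}$$

## 3. One equation for all fixation lines

Let $y(n)=1+\frac12+\dots+\frac1n$, with $y(0)=0$, and put $Y_j=y(L_j)$. Define
$$B_n=1+\frac{\gamma_n}n=1+\frac{a(n-1)}2+\int\Big(r-\frac{1-q^n}n\Big)\nu(dr).$$
Then $B_1=1$, and a direct computation gives
$$B_{n+1}-B_n=\frac{\lambda_{n+1}}{n(n+1)}=\frac a2+\int\nu(dr)\int_0^ru(1-u)^{n-1}du .\tag{3}$$
So $(B_n)$ is strictly increasing and concave. It is bounded exactly when there is dust.

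Let $B:[1,\infty)\to[1,\infty)$ be the piecewise linear function with $B(y(n))=B_n$. Its right derivative on $[y(n),y(n+1))$ is $B'=\sigma_n$. The sequence $n\sigma_n$ is nondecreasing, and $\sigma_n/(n+1)$ is nonincreasing by (3). Together with the concavity of $(B_n)$ and $|y(n)-\log n|\le1$, this gives
$$B(x')\le Ce^{|x-x'|}B(x),\qquad B'(x')\le Ce^{|x-x'|}B'(x)\qquad(x,x'\ge1).\tag{4}$$
We also set $h(x)=\int_1^x du/B(u)$. This function is strictly increasing, concave and 1-Lipschitz. It is bounded exactly in the CDI case.

**Lemma 6.** *Let $\mathcal A$ be the generator of the fixation line. Then $-\mathcal A(1/n)\ge cB_n/n$. Moreover, for all $j\ge1$ and $x\ge1$,*
$$\mathbb E\int_0^{\zeta_j}\frac{B(Y_j)}{L_j}\,dt\le\frac Cj,\qquad \mathbb E\int_0^{\zeta_j}\mathbf 1\{x\le Y_j<x+1\}\,dt\le\frac C{B(x)}.\tag{5}$$

*Proof.* For $n\ge2$ and an $r$-event, the negative binomial law gives $\mathbb E[1/(n+K_n-1)]=q/(n-1)$. Correcting for the case $K_n=0$,
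$$\frac1n-\mathbb E\frac1{n'}=\frac{nr-1+q^n}{n(n-1)}.$$
Pair events contribute $a/2$, so $-\mathcal A(1/n)=\gamma_n/(n(n-1))\ge cB_n/n$. At $n=1$, the quantity $-\mathcal A(1/n)$ is at least $\lambda_2/2$.

Dynkin's formula now gives the first bound in (5). For the second, apply the first from the time $Y_j$ enters $[x,x+1)$. In this window $L_j$ varies by a bounded factor. ∎

For an $r$-event put $\Delta_n=y(n')-y(n)$ and $\eta_n=\Delta_n-z$.

**Lemma 7.** *We have $\mathbb E\eta_n=-(1-q^n)/n$ and $\mathbb E\eta_n^2\le12\,r\min(r,1/n)$. For small events, $\mathbb E(n'-n)^2\le8n^2r^2$.*

*Proof.* We may take $n+K_n=Z_z$, where $Z$ is a rate-one Yule process started from $n$. The process $W_u=y(Z_u-1)-y(n-1)-u$ is a martingale, and
$$\eta_n=W_z-\tfrac1n\mathbf 1\{K_n\ge1\}.$$
This gives the mean.

The drift of $1/Z$ is $-1/(Z+1)\le-1/(2Z)$. Hence
$$\mathbb EW_z^2=\int_0^z\mathbb E[1/Z_u]\,du\le\frac1n\int_0^ze^{-u/2}du\le\frac{2r}n .$$
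Since $\mathbb P(K_n\ge1)\le nr$, we obtain $\mathbb E\eta_n^2\le6r/n$. For large events this is also at most $12r^2$.

For small events, $\mathbb E(n'-n)^2\le\mathbb EK_n(K_n-1)=n(n+1)r^2/q^2\le8n^2r^2$. As $0\le\Delta_n\le(n'-n)/n$ and $0\le z\le2r$, we again get $\mathbb E\eta_n^2\le12r^2$. ∎

**Proposition 8.** *There is an $(\mathcal F_t)$-Lévy process $X$ such that, for every $j$,*
$$Y_j(t)=y(j)+\int_0^tB(Y_j(u))\,du+X_t+M_j(t),\qquad t<\zeta_j,\tag{6}$$
*where $M_j$ is an $L^2$-bounded martingale. For every finite stopping time $T$,*
$$\mathbb E\Big[\sup_{t\ge T}|M_j(t)-M_j(T)|^2\,\Big|\,\mathcal F_T\Big]\le C .$$

*Proof.* For pair events put $z=0$, so that every event changes $Y_j$ by $z+\eta$. Let $M_j$ be the compensated sum of the terms η over all events before $\zeta_j$. By Lemma 7, its predictable quadratic variation grows, at state $n$, at rate at most
$$\frac a2+12\int r\min(r,1/n)\,\nu(dr)\le C\frac{B_n}n .$$
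Here we used $nr-1+q^n=r\sum_{i<n}(1-q^i)\ge c\,nr\min(nr,1)$ for $n\ge2$. The bounds on $M_j$ follow from (5), the strong Markov property and Doob's inequality.

Let $X_t$ be the compensated sum of $z$ over small events up to time $t$, plus the sum of $z$ over large events up to time $t$, plus $\kappa t$, where
$$\kappa=\frac a2-1+\int\big(z\mathbf 1_{r\le1/2}-r\big)\nu(dr).$$
This integral converges because $z-r=O(r^2)$ near 0. At state $n$, the total rate of compensation is
$$\frac{an}2+\int\Big(z\mathbf 1_{r\le1/2}-\frac{1-q^n}n\Big)\nu(dr)=B_n+\kappa .$$
This proves (6). ∎

When $a=0$, the last computation also gives
$$\int_{r\le1/2}\mathbb E\Delta_n\,\nu(dr)=B_n+\kappa+O(1/n).\tag{7}$$

**Lemma 9.** *Almost surely, $\liminf_{t\uparrow\zeta_{j+1}}\big(Y_{j+1}(t)-Y_j(t)\big)>0$.*

*Proof.* Suppose $(L_j,L_{j+1})=(n,m)$. The pair moves only at events with $K_m=k\ge2$. Given $k$, the vector $(G_1,\dots,G_m)$ is uniform among nonnegative integer vectors with sum $k$. This holds for pair events as well as for $r$-events.

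So $K_n$ is distributed as the number of red balls in $k$ draws from a Pólya urn with $n$ red and $m-n$ blue balls. The upper line increases by $k-1$. The lower line increases by $(K_n-1)^+$, which is at most the number of red balls in the first $k-1$ draws.

Pólya urns with equal totals can be coupled monotonically in their numbers of red balls. By induction over the jumps, we can therefore couple the lines with one urn, started with $j$ red balls and one blue ball, in such a way that $L_j(t)$ is at most the red count when the total is $L_{j+1}(t)$. The red fraction converges to a Beta$(j,1)$ variable. Hence $\limsup L_j/L_{j+1}<1$ a.s. ∎

## 4. Proof of Theorem 1

There is no dust, so at each rational time $t>0$ every surviving type has positive frequency. The ancestors are therefore the $U_i$. The type $U_1$ survives forever, and $U_{j+1}$ becomes extinct at time $\zeta_j<\infty$. We must show that $\zeta_{j+1}<\zeta_j$.

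Suppose that $\zeta_j=\zeta_{j+1}=\zeta$. For $i\in\{j,j+1\}$, the process $X+M_i$ has a finite left limit at ζ. By (6) there are absolutely continuous functions $u_i$ on $[0,\zeta)$ with
$$u_i'=B(Y_i),\qquad Y_i-u_i\to0,\qquad u_i\to\infty\quad\text{as }t\uparrow\zeta .$$
By Lemma 9 there are $\varepsilon>0$ and $t_0<\zeta$ such that $|Y_i-u_i|\le\varepsilon$ and $u_{j+1}-\varepsilon>u_j+\varepsilon$ on $[t_0,\zeta)$. Since $B$ is increasing,
$$\frac d{dt}h(u_j+\varepsilon)\le1\le\frac d{dt}h(u_{j+1}-\varepsilon)\quad\text{on }[t_0,\zeta).$$
Thus $h(u_{j+1}-\varepsilon)-h(u_j+\varepsilon)$ is positive and nondecreasing on $[t_0,\zeta)$. But both terms tend to $h(\infty)<\infty$, a contradiction. ∎

## 5. When two fixation lines separate

In Sections 5 and 6, Λ is not CDI. Thus $a=0$, $\zeta_j=\infty$ and $h(\infty)=\infty$. Fix $j$ and put
$$Q(t)=\int_0^t\big(B(Y_{j+1})-B(Y_j)\big)\,du .$$
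When we subtract two copies of (6), the Lévy process cancels. So $Y_{j+1}-Y_j-Q$ is a.s. bounded and convergent. With Lemma 9, this shows that
$$D_j=\lim_{t\to\infty}\big(Y_{j+1}(t)-Y_j(t)\big)\in(0,\infty]$$
exists, and that $D_j<\infty$ exactly when $Q(\infty)<\infty$.

**Proposition 10.** *Almost surely, $\{D_j<\infty\}=\{H_j<\infty\}\subset\{H_{j+1}<\infty\}$. If there is dust, these events have probability one.*

*Proof.* By (3), $B_m-B_n\ge\sigma_n(1-n/m)$ for $n<m$. If $D_j<\infty$, then $Q(\infty)<\infty$, and Lemma 9 gives $J_j<\infty$. By (4), $J_{j+1}<\infty$ as well. By (1), both $H_j$ and $H_{j+1}$ are finite.

If there is dust, (2) with $f(n)=B_n$ gives $Q(\infty)<\infty$ a.s., and the proof is complete.

It remains to show that $J_j<\infty$ implies $Q(\infty)<\infty$ when $B$ is unbounded. The idea is that the lower line needs only a bounded time to drift to the position of the upper line. It therefore samples the values of $B'$ between the two lines.

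**Step 1: the lag $\ell=h(Y_{j+1})-h(Y_j)$ is a.s. bounded.** We bound its drift at state $(n,m)$.

At a small event, $h(Y_{j+1})$ increases by at most $\Delta_m/B_m$. By concavity, $B_{n'}-B_n\le\sigma_n(n'-n)/n$. Hence $h(Y_j)$ increases by at least
$$\frac{\Delta_n}{B_{n'}}\ge\frac{\Delta_n}{B_n}-\frac{\sigma_n}{B_n^2}\,\frac{(n'-n)^2}{n^2}.$$
At a large event, ℓ increases by at most $|\eta_n|+|\eta_m|$. Indeed, $h$ is 1-Lipschitz, and by concavity a common shift by $z$ cannot increase the lag. Large events occur at a finite rate.

By (7) and Lemma 7, the drift of ℓ is therefore at most
$$C\Big(\frac1{B_n}-\frac1{B_m}\Big)+\frac C{\sqrt n}+C\frac{\sigma_n}{B_n^2}.$$
Each of these three terms has finite expected time integral. For the first, use (2). For the others, use (5) and (4), together with $\int_1^\infty B'/B^2\le1$. Since $\ell\ge0$, Dynkin's formula gives $\mathbb P(\sup\ell>K)\le(\ell(0)+C)/K$ for every $K>0$.

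**Step 2: a summability property.** Let $T_0=0$ and
$$T_{k+1}=(T_k+1)\wedge\inf\{t>T_k:|X_t-X_{T_k}|>1\}.$$
The increments are i.i.d. and positive, so $T_k\to\infty$ and $x_k:=Y_j(T_k)\to\infty$. For $\theta\in\mathbb N$ put
$$\Phi_\theta(x)=h^{-1}(h(x)+\theta),\qquad\omega_\theta(x)=\log\frac{B(\Phi_\theta(x))}{B(x)} .$$
We claim that a.s. on $\{J_j<\infty\}$,
$$\sum_k\omega_\theta(x_k)<\infty\quad\text{for every }\theta .\tag{8}$$

Put $u_k(t)=x_k+\int_{T_k}^tB(Y_j)\,du$. By (6), $Y_j(t)-u_k(t)$ is the increment of $X+M_j$ over $(T_k,t]$. Fix θ. By Proposition 8 we can choose an integer $N$, and then a constant $d$, such that for every $k$ the event
$$E_k=\big\{T_{k+N}-T_k\ge\theta+1,\ \ |Y_j-u_k|\le d\text{ on }[T_k,T_{k+N}]\big\}$$
satisfies $\mathbb P(E_k\mid\mathcal F_{T_k})\ge1/2$.

Suppose that $E_k$ holds, with $k$ so large that $x_k-d\ge1$ and $B(x_k-d)\ge d$. Since $u_k'\ge B(u_k-d)$,
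$$h(u_k(T_{k+N})-d)\ge h(x_k-d)+\theta+1\ge h(x_k)+\theta .$$
So $u_k(T_{k+N})\ge\Phi_\theta(x_k)$. By (4), on $[T_k,T_{k+N}]$ we have
$$\frac d{dt}\log B(u_k)=\frac{B'(u_k)B(Y_j)}{B(u_k)}\le C_d\,B'(Y_j).$$
It follows that $\omega_\theta(x_k)\le C_d\int_{T_k}^{T_{k+N}}B'(Y_j)\,dt$. The intervals $[T_k,T_{k+N})$ cover each time at most $N$ times. Hence $J_j<\infty$ implies
$$\sum_k(1\wedge\omega_\theta(x_k))\mathbf 1_{E_k}<\infty .$$

By Lévy's conditional Borel–Cantelli lemma, a series of adapted $[0,1]$-valued terms converges if and only if the series of their conditional expectations does. Apply this along each residue class of $k$ modulo $N$, noting that $E_k\in\mathcal F_{T_{k+N}}$. This proves (8).

**Step 3: conclusion.** Work on $\{J_j<\infty\}$. Choose an integer $\theta\ge3+\sup\ell$, and a finite $K\ge0$ with $Y_{j+1}-Y_j\le Q+K$ at all times.

Since $M_j$ converges, for all large $k$ we have $|Y_j-u_k|\le2$ on $[T_k,T_{k+1})$. This interval has length at most 1, and $u_k'\le B(u_k+2)$ on it. So $h(Y_j)\le h(x_k+2)+1\le h(x_k)+3$ there, and therefore
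$$x_k\le Y_j\le Y_{j+1}\le\Phi_\theta(x_k)\quad\text{on }[T_k,T_{k+1}).$$

Fix $x$. If $t<t'$ are two times of this interval at which $Y_j\le x<Y_{j+1}$, then
$$(t'-t)B(x_k)-4\le Y_j(t')-Y_j(t)\le Y_{j+1}(t)-Y_j(t)\le Q(T_{k+1})+K .$$
Put $Q_k=Q(T_k)+K+4$. The set of such times thus has length at most $Q_{k+1}/B(x_k)$. Integrating against $B'(x)\,dx$ over $[x_k,\Phi_\theta(x_k)]$ gives
$$Q_{k+1}-Q_k\le Q_{k+1}\big(e^{\omega_\theta(x_k)}-1\big).$$
The factors in parentheses are summable by (8). So $(Q_k)$ is bounded. ∎

**Corollary 11.** *Either all the $H_j$ and $D_j$ are a.s. finite, or all are a.s. infinite.*

*Proof.* Let $p(j)=\mathbb P(H_j<\infty)$. By Proposition 10, $p$ is nondecreasing. By the Markov property at the first jump, $p(j)$ is an average of values $p(n)$ with $n>j$. So $p(j)\ge p(j+1)$, and $p$ is constant. Finally, $\mathbb P(H_1<\infty\mid\mathcal F_t)=p(L_1(t))$ converges a.s. to an indicator, so the constant is 0 or 1. ∎

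## 6. Proof of Theorem 2

In the CDI case, the first alternative holds by Theorem 1 and Theorem 3(b), which is proved independently in Section 7. We continue to assume that Λ is not CDI.

Let $R_j(t)=1-\sum_{i\le j}P_i(t)$ for $j\ge0$. Every type $U_i$ is present at time $t$, so (F1) shows that $\rho_t$ a.s. has full support. For a nonzero continuous $f\ge0$, the nonnegative martingale $\int f\,d\rho_t$ therefore never vanishes. Consequently, a.s., $R_j(t)>0$ for all $j$ and $t$.

**Convergence of relative masses.** The types at time $t$, listed in order of first appearance, are $U_1,U_2,\dots$. By (F1), given $\mathcal G_t$, they form a successive sample from $\rho_t$. Thus
$$\mu_t^j=\frac{\rho_t(\,\cdot\setminus\{U_1,\dots,U_j\})}{R_j(t)}$$
is the conditional law of $U_{j+1}$ given $\mathcal G^j_t=\mathcal G_t\vee\sigma(U_1,\dots,U_j)$. It is a right-continuous martingale. Hence it converges weakly a.s. to the conditional law $\mu^j$ of $U_{j+1}$ given $\mathcal G^j_\infty$.

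Similarly, let $W$ be a $\mathcal G_s$-measurable point. For $t\ge s$,
$$\mu^j_t(\{W\})=\mathbb P(U_{j+1}=W\mid\mathcal G^j_t)\longrightarrow\mu^j(\{W\})\quad\text{a.s.},$$
and the limit is a.s. positive on $\{U_{j+1}=W\}$. By right-continuity, every ancestor is an atom of $\rho_s$ for some rational $s$. So this convergence holds for all ancestors simultaneously.

It follows that $P_{j+1}/R_j=\mu^j_t(\{U_{j+1}\})$ converges a.s. The limit is positive if $U_{j+1}$ is an ancestor, and otherwise the ratio is identically zero. In particular $\varrho_j=\lim_tR_{j+1}(t)/R_j(t)$ exists.

**Comparison with the fixation lines.** Put $L_0=0$. By (F1), given $\mathcal G^j_t$, the gap $L_j(t)-L_{j-1}(t)$ is geometric on $\{1,2,\dots\}$ with parameter $R_j(t)$. Since $R_j\le R_i$ for $i\le j$, we obtain
$$\mathbb E[L_j(t)R_j(t)]\le j,\qquad\mathbb P\big(L_j(t)R_j(t)\le\varepsilon\big)\le\varepsilon .$$
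For $j=1$, the first bound and $L_1\to\infty$ give $\varrho_0=0$. So $e^1=U_1$.

For $j\ge1$, the bounds show that the variables $(L_{j+1}/L_j)(R_{j+1}/R_j)$ are tight in $(0,\infty)$ as $t\to\infty$. The two factors converge a.s., to $e^{D_j}\in(1,\infty]$ and $\varrho_j\in[0,1]$. Therefore
$$\{\varrho_j=0\}=\{D_j=\infty\}\quad\text{a.s.}$$
We now apply Corollary 11.

**If $H=\infty$,** then $P_{j+1}/R_j\to1$ for every $j\ge0$. So the $U_i$ are the Eves.

**If $H<\infty$,** then $\varrho_j>0$ for every $j\ge1$. Put $\mu=\mu^1$. It is a function of ρ, because $U_1=e^1$ is. For an ancestor $U_k$ with $k\ge2$,
$$\mu(\{U_k\})=\lim_t\frac{P_k}{R_1}=\varrho_1\cdots\varrho_{k-2}\,\lim_t\frac{P_k}{R_{k-1}}>0 .$$

The event that $U_k$ is not an ancestor depends only on the Poisson process. On this event, μ is a function of the Poisson process and the other initial types. Since $U_k$ is uniform and independent of these, $\mu(\{U_k\})=0$ a.s. on this event.

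Thus $\mu^1_t(\{U_k\})\to\mu(\{U_k\})$ for every $k\ge2$. Consequently
$$\mu([0,1]\setminus\{U_2,\dots,U_j\})=\varrho_1\cdots\varrho_{j-1}>0,$$
and $\mu^j=\lim_t\mu^j_t$ is μ conditioned to avoid $U_2,\dots,U_j$. This says that, given ρ, the sequence $(U_2,U_3,\dots)$ is a successive sample from μ. In particular μ is a.s. not a Dirac mass, so there is no second Eve. ∎

## 7. Proofs of Theorems 3 and 4

Theorem 3(a) is contained in Proposition 10.

### Proof of Theorem 3(b)

Here $B$ is unbounded. Let $\beta=\log B$, so that $\beta(Y_1(t))\to\infty$ as $t\uparrow\zeta_1$. Let $S$ be the total increase of $\beta(Y_1)$ at pair events and small events.

A jump from $n$ to $n'$ increases $\beta(Y_1)$ by at most $\sigma_n(n'-n)/(nB_n)$. The mean rate at which pair events and small events move the line is
$$a\tbinom{n+1}2+\int_{r\le1/2}\Big(\frac{nr}q-1+q^n\Big)\nu(dr)\le\gamma_n+Cn\le CnB_n .$$
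So the compensator of $S$ is at most $CJ_1$, and $S<\infty$ a.s. on $\{J_1<\infty\}$. By (1), it suffices to prove that $S=\infty$ a.s.

In the CDI case only finitely many large events occur before $\zeta_1$, so $S=\infty$.

Now assume (LM). By Lemma 7 and Chebyshev's inequality, the rate of large events with $\Delta_n>u$ is at most
$$\varphi(u)=\nu(r>1/2,\ z>u/2)+C(1+u)^{-2},$$
uniformly in $n$. The function φ is decreasing, and it is integrable by (LM). Let $p(x)$ be the probability that $Y_1(t-)\le x<Y_1(t)$ at some large event. By (5),
$$p(x)\le C\sum_{1\le i\le x}\frac{\varphi((x-i-1)^+)}{B(i)}\longrightarrow0\qquad(x\to\infty).$$
The part of $[1,x]$ crossed at large events therefore has expected $d\beta$-measure $\int_1^xp\,d\beta=o(\beta(x))$. The rest of $[1,x]$ is crossed at other events. So $\mathbb P(S\ge\beta(x)/2)\to1$, and $S=\infty$ a.s. ∎

### An integral test

The scale $x/g(x)$ in the next lemma is that of Erickson's renewal estimate [E]. The divergence part uses the argument known as Jeulin's lemma.

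**Lemma 12.** *Suppose that Λ is not CDI. Let $f_n\ge0$ be nonincreasing, and put $\Sigma(f)=\sum_nf_n(v_{n+1}-v_n)$.*

1. *If $\Sigma(f)<\infty$, then $\mathbb E\int_0^\infty f_{L_j(t)}\,dt$ is finite and tends to 0 as $j\to\infty$.*
2. *Suppose that there is dust, or that $f_n\asymp\sigma_n$. If $\Sigma(f)=\infty$, then $\int_0^\infty f_{L_j(t)}\,dt=\infty$ a.s. for every $j$.*

*Proof.* If $f_n\not\to0$, both the sum and the integral are infinite. Otherwise put $d_n=f_n-f_{n+1}$ and $\tau_n=\inf\{t:L_j(t)>n\}$. Then
$$\Sigma(f)=\sum_nd_nv_{n+1},\qquad\int_0^\infty f_{L_j}\,dt=\sum_{n\ge j}d_n\tau_n .$$
Write $x=y(n)$. Note that $v_{n+1}\asymp x/g(x)$ and $g(x)\asymp1+\int_{r>1/2}(z\wedge x)\,\nu(dr)$.

*Part 1.* At a state $k\le n$, the drift of $Y_j\wedge2x$ is at least $\int\mathbb E[\Delta_k\wedge x]\,\nu(dr)$. We bound this integral below in two ways. It is at least $c$, by Lemma 6 and the inequality $\Delta_k\wedge x\ge1-k/k'$. It is also at least $cg(x)-C$, by Lemma 7 applied to large events. Together these give a lower bound $c'g(x)$. Dynkin's formula yields $\mathbb E\tau_n\le Cv_{n+1}$, uniformly in $j$, which proves part 1.

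*Part 2.* Let $\Gamma=B+g$. At a state $k\le n$, the drift of $Y_j\wedge x$ is at most $C\Gamma(x)$. This follows from (7) for small events, and from $\mathbb E[\Delta_k\wedge x]\le z\wedge x$ for large ones. Hence $(x-y(j))\,\mathbb P(\tau_n\le t)\le Ct\,\Gamma(x)$. For $x\ge2y(j)$ this gives
$$\mathbb P\big(\tau_n\le\varepsilon x/\Gamma(x)\big)\le C\varepsilon .$$

Suppose that $\Omega_0=\{\sum d_n\tau_n\le K\}$ has positive probability for some $K$. Choose ε with $C\varepsilon\le\mathbb P(\Omega_0)/2$. Then $\mathbb E[\tau_n;\Omega_0]\ge\frac12\mathbb P(\Omega_0)\,\varepsilon x/\Gamma(x)$ for all large $n$, so
$$\sum_nd_n\frac{y(n)}{\Gamma(y(n))}<\infty .\tag{9}$$
It remains to show that $\Gamma\asymp g$, for then (9) gives $\Sigma(f)<\infty$.

This is clear if $B$ is bounded. Otherwise $f\asymp\sigma$, so that for all $u\ge1$,
$$B(u)\le1+C\sum_nd_n\min(u,y(n)).$$
Moreover Γ is increasing, and $\Gamma(u)/u$ is within constant factors of a nonincreasing function. Hence $\min(u,w)/\Gamma(u)\le Cw/\Gamma(w)$ for all $u,w\ge1$. Since $\Gamma\to\infty$, (9) and dominated convergence give $B(u)/\Gamma(u)\to0$. So $\Gamma\asymp g$. ∎

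### Proof of Theorem 3(c)

If $\inf\sigma_n>0$, the series diverges. In that case $H=\infty$, by (b) in the CDI case and by (1) otherwise.

In the remaining case σ is comparable to a nonincreasing sequence. Then $B_n=O(\log n)$, so Λ is not CDI. Apply Lemma 12 and (1). ∎

### Proof of Theorem 3(d)

Let $g_1$ be the function $g$ associated with $\Lambda_1$. It tends to infinity. Choose integers $N_i$ with $\log N_i\ge2^i$ and $g_1(\log N_i)\ge2^i$, and put
$$\Lambda_0(dr)=\sum_{i\ge1}\frac{\mathbf 1\{1/N_i<r\le1/2\}}{\log N_i}\,dr,\qquad\Lambda=\Lambda_0+\Lambda_1 .$$
Since $\int r^{-1}\Lambda_0(dr)=\infty$, there is no dust. From $\lambda_{n+1}\le\int\min(1,n^2r^2)\,\nu(dr)$ we get
$$\sigma_n\le f_n:=\frac Cn+2\sum_i\frac{\min(1,N_i/n)}{\log N_i}.$$
In particular σ is bounded, so Λ is not CDI.

We have $g\ge g_1$ and $v_{n+1}-v_n\le1/(n\,g(\log n))$. Hence
$$\sum_n\min(1,N/n)(v_{n+1}-v_n)\le\frac{\log N+2}{g_1(\log N)} .$$
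Therefore $\Sigma(f)\le C+C\sum_i2^{-i}<\infty$. Lemma 12 and (1) give $H<\infty$. ∎

### Proof of Theorem 4

The individual at level $n+1$ is a parent at rate $\pi_n$, which is nonincreasing in $n$. So the number of reproductions of the individual that started at level $j+1$ is a counting process with compensator $\int_0^t\pi_{L_j}\,du$. The type $U_{j+1}$ is an ancestor exactly when this individual reproduces at least once.

If $\Sigma(\pi)=\infty$, the compensator diverges by Lemma 12, so the individual a.s. reproduces.

If $\Sigma(\pi)<\infty$, the probability that it ever reproduces tends to 0 as $j\to\infty$, again by Lemma 12. By Fatou's lemma, a.s. infinitely many initial individuals never reproduce.

Under (LM), $v_n\asymp\log n$. By summation by parts, $\Sigma(\pi)$ is then finite if and only if $\sum_n\pi_n/n=\int r\log(1/r)\,\nu(dr)$ is finite. ∎

## 8. Proof of Theorem 5

**The CDI case.** Labbé [L2, Theorems 1.14 and 1.15] proves that when the Eves exist, taking $V_s$ to be the Eves of $\rho_{s,\cdot}$ yields a Λ-flow of partitions, with (ii) and the stated formula for $\rho_{s,t}$. Theorem 1 verifies his hypothesis. Property (i) holds because the Eves at time $t$ are i.i.d. uniform and depend only on the flow after time $t$.

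Conversely, take any labelling. For rational $t>s$, properties (i) and (ii) show that the atoms of $\rho_{s,t}$ form an initial segment of $V_s$. By Theorem 1, every length of segment occurs. So $V_s$ is the sequence of Eves.

**The non-CDI case.** The bridges are strictly increasing, since $\rho_{s,t}$ has full support. The cocycle property therefore gives $F_{s,u}^{-1}=F_{s,t}^{-1}\circ F_{t,u}^{-1}$ a.s. for $s<t<u$.

Write $\Theta(F_{s,t},V)$ for the list of distinct values of $(F_{s,t}^{-1}(V(i)))_i$, in order of first appearance. Suppose that $V$ is i.i.d. uniform and independent of $F_{s,t}$. The list is then infinite. By [BL, Lemma 2], it is i.i.d. uniform and independent of the partition defined by these values.

Fix an integer $N$. Take $V_N$ i.i.d. uniform and independent of $F$, and set $V_s=\Theta(F_{s,N},V_N)$ for $s<N$. The lemma and the independent increments of $F$ give (i) for $t\le N$. The composition rule gives (ii) for $s<t\le N$. Conversely, (i) and (ii) force this joint law on $(-\infty,N]$. These laws are therefore consistent in $N$, and Kolmogorov's extension theorem gives existence and uniqueness in law.

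Each $\Pi_{s,t}$ has the law of the Λ-coalescent at time $t-s$, and the cocycle property of Π follows from (ii). By the lemma and (i), $\Pi_{s,t}$ is independent of the pair formed by $V_s$ and the flow up to time $s$. It is hence independent of all earlier partitions. So Π is a Λ-flow of partitions.

Given the flow up to time $t$, the variables $F_{s,t}^{-1}(V_t(i))$ are i.i.d. with law $\rho_{s,t}$. The formula for $\rho_{s,t}$ follows from the law of large numbers. Under the same conditioning, $V_s$ is a successive sample from $\rho_{s,t}$.

Comparing with (F1), we see that $(\rho_{s,s+\cdot},V_s)$ has the law of $(\rho,U)$. Letting $t\to\infty$, martingale convergence shows that the conditional law of $V_s$ given $F$ equals its conditional law given $\rho_{s,\cdot}$. Theorem 2 identifies this law. It is a point mass exactly when $H=\infty$. ∎

## 9. A by-product: the absorption time

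Let $\mathcal T_n$ be the time at which the Λ-coalescent started from $n$ blocks reaches a single block.

**Corollary 13.** *Suppose that Λ has no dust, is not CDI, and satisfies (LM). Then $\mathcal T_n\big/\sum_{k=2}^n\gamma_k^{-1}\to1$ in probability.*

*Proof.* By (LM), $X$ has finite mean. So there is a constant $K$ such that a.s. $|X_t+M_1(t)|\le Kt$ for large $t$. Put $u=Y_1-X-M_1$. Then $u'=B(Y_1)\to\infty$, and $u-Kt\le Y_1\le u+Kt$ for large $t$. Hence
$$\frac d{dt}h(u+Kt)\le1+o(1),\qquad\frac d{dt}h(u-Kt)\ge1-o(1).$$
It follows that $h(Y_1(t))/t\to1$ a.s. By (F2), $\mathcal T_n$ has the law of $\inf\{t:L_1(t)\ge n\}$. This time is a.s. asymptotic to $h(y(n))$, and $h(y(n))\sim\sum_{k=2}^n\gamma_k^{-1}$. ∎

For $\Lambda(dr)=\log^{-\alpha}(e/r)\,dr$ with $0<\alpha<1$, this gives $\mathcal T_n\sim\frac{1-\alpha}\alpha(\log n)^\alpha$ in probability. This is the order conjectured by Kersting and Wakolbinger [KW].
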